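\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oq}{\mathcal{O}_q(M_{m,n})}
\newcommand{\half}{\tfrac12}
\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\lt}{lt}

\title{On the range of dimensions of $H$-strata in quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

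\begin{abstract}
We determine which integers occur as dimensions of $H$-strata in an arbitrary uniparameter CGL extension. They are the integers from $0$ to the largest nullity of a principal submatrix of the commutation matrix, whatever the skew derivations may be. We evaluate this bound for the quantised nilradical of every parabolic subalgebra of a simple Lie algebra; for $m\times n$ quantum matrices it is the bound $\min(m,n)$ of Bell and Launois. For CGL extensions with arbitrary parameters, we find the smallest dimension of a stratum above a given $H$-prime, and we reach it by a saturated chain along which the dimension falls by one at each step. We also show that a primitive $H$-prime always exists, and that in the multiparameter case the set of dimensions can have gaps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field and let $q\in\K^*$ be an element of infinite order. The algebra $\oq$ of quantum matrices is the basic example of a \emph{CGL extension} (Definition \ref{def:cgl}). Other examples are quantum affine spaces, quantised Weyl algebras, the quantum Schubert cells $U_q[w]$, and the multiparameter versions of these algebras. A CGL extension $R$ comes with a rational action of a torus $H$, and only finitely many prime ideals of $R$ are invariant under $H$. We call these the \emph{$H$-primes}. Goodearl and Letzter \cite{GL} partitioned the prime spectrum into the \emph{$H$-strata}
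$$\Spec_J(R)=\Big\{P\in\Spec(R)\ \Big|\ \bigcap_{h\in H}h\cdot P=J\Big\},$$
one for each $H$-prime $J$. They showed that $\Spec_J(R)$ is homeomorphic to the spectrum of a commutative Laurent polynomial ring over $\K$, and that its maximal elements are exactly the primitive ideals it contains (see \cite[Theorems II.2.13, II.6.4 and II.8.4]{BG}). We write $d(J)$ for the dimension of this stratum. Thus $d(J)$ counts the parameters in a family of primitive ideals, and $J$ is primitive if and only if $d(J)=0$.

Bell and Launois \cite[Theorem 1.1]{BL} proved that the values of $d(J)$ for $\oq$ are exactly $0,1,\dots,\min(m,n)$. They also gave a formula for a single $d(J)$ when $R$ is \emph{uniparameter}, that is, when its commutation scalars are described by an antisymmetric integer matrix $M$. In that case $d(J)$ is the nullity of the principal submatrix of $M$ indexed by the white boxes of the Cauchon diagram of $J$.

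Later work made this formula effective. Bell, Casteels and Launois \cite{BCL2}, and independently Yakimov \cite{Y1}, proved that the stratum of $U_q[w]$ indexed by $v\le w$ has dimension $\dim\ker(v+w)$. This bounds all dimensions by the rank of the Lie algebra, a bound that is often not attained. Multiparameter Schubert cells are treated in \cite{Y2}, and the strata of $\oq$ are counted by dimension in \cite{BCL1}. To our knowledge, the set of dimensions has not been determined for general uniparameter CGL extensions. Our first result does this. Let $\Delta(M)$ denote the largest nullity of a principal submatrix of $M$.

\begin{thm}\label{thm:range}
Let $R$ be a uniparameter CGL extension with matrix $M$. Then the dimensions of the $H$-strata of $R$ are exactly the integers $0,1,\dots,\Delta(M)$.
\end{thm}

The upper bound follows from the formula of Bell and Launois. What has to be shown is that $\Delta(M)$ and all smaller values occur. The difficulty is that many subsets are not Cauchon diagrams, and which ones are depends on the skew derivations of $R$. The theorem says that the set of dimensions does not depend on the derivations.

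The algebra $\oq$ quantises the nilradical of a maximal parabolic subalgebra of $\mathfrak{sl}_{m+n}$. We evaluate the bound for all parabolic subalgebras, in all types. Let $\mathfrak g$ be a complex simple Lie algebra, with simple roots numbered as in \cite{Bou}, and let $S$ be a nonempty set of nodes of its Dynkin diagram. Let $\mathfrak n_S$ be the nilradical spanned by the positive root spaces whose root involves a node of $S$, and let $U_q(\mathfrak n_S)$ be the corresponding quantum Schubert cell.

\begin{thm}\label{thm:flag}
Put $a=\min S$ and $b=\max S$. The dimensions of the $H$-strata of $U_q(\mathfrak n_S)$ are exactly $0,1,\dots,\Delta_S$, where $\Delta_S$ is as follows.
$$\begin{array}{c|c|l}
\text{type} & \Delta_S & \text{exceptions}\\ \hline
A_{n-1} & \min(\fl n,\ b,\ n-a) & \\
B_n,\ C_n & \min(n,\ b+\fl n) & \\
D_n & \min(2\fl n,\ b+\fl n) & 2\fl n-1\ \text{ for } S=\{n-1\},\ \{n\}\\
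E_6 & 4 & 3\ \text{ for } S=\{1\},\ \{6\}\\
E_7 & 7 & 6\ \text{ for } S=\{1\},\ \{7\}\\
E_8 & 8 & 7\ \text{ for } S=\{8\}\\
F_4 & 4 & \\
G_2 & 2 &
\end{array}$$
\end{thm}

The theorem of Bell and Launois is the case $S=\{m\}$ in type $A_{m+n-1}$.

Bell and Launois also showed that every $H$-prime of $\oq$ is joined to a primitive one by an ascending chain along which the dimension falls by one at each step \cite[Theorem 1.2]{BL}. This is false for the quantised Weyl algebra, whose largest $H$-prime has quotient $\K[x^{\pm1}]$. We show that central units are the only obstruction, in any CGL extension and for any parameters. Let $u(J)$ be the rank of the group of central units of $R/J$ modulo $\K^*$.

\begin{thm}\label{thm:chain}
Let $J$ be an $H$-prime of a CGL extension, and put $d=d(J)$ and $u=u(J)$. Every $H$-prime $J'\supseteq J$ satisfies $d(J')\ge u$. Moreover, there is a chain of $H$-primes
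$$J=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_{d-u}$$
such that $d(J_i)=d-i$ and the height of $J_i$ exceeds that of $J$ by $i$.
\end{thm}

Call $R$ \emph{augmented} if its defining generators generate a proper ideal. All quantum Schubert cells are augmented, for any parameters. Our last result describes what remains of Theorem \ref{thm:range} without the uniparameter hypothesis.

\begin{thm}\label{thm:multi}
\begin{enumerate}
\item Every CGL extension has a primitive $H$-prime.
\item In an augmented CGL extension, $u(J)=0$ for all $J$. Hence the dimensions of the $H$-strata form an interval starting at $0$.
\item For each $n\ge3$ there is a CGL extension over $\mathbb C$ with a stratum of dimension $n$ and no stratum of dimension $2,\dots,n-1$.
\end{enumerate}
\end{thm}

The proofs use Cauchon's deleting derivations \cite{C}, one variable at a time. We show that the last skew derivation becomes inner over every $H$-prime that it preserves, so that exactly two $H$-primes lie over such an ideal. That there are at most two is due to Goodearl and Letzter (see \cite[Lemma II.5.10]{BG}), and the case of the zero ideal is due to Goodearl and Yakimov \cite[\S4]{GY}. Nowlin \cite{N} compared this pairing with multiplication by a simple reflection in a Bruhat interval. Here it is realised by an actual reflection, acting on subspaces that are analogous to the Drinfeld Lagrangian subspaces of Poisson geometry (compare \cite{LM}).

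The paper is organised as follows. In \S2 we recall Cauchon's construction and establish the pairing. Theorem \ref{thm:range} is proved in \S3. In \S4 we attach valuations to inclusions of $H$-primes and prove Theorems \ref{thm:chain} and \ref{thm:multi}. Theorem \ref{thm:flag} is proved in \S5, and \S6 states a question that we leave open.

We use the following conventions.
\begin{enumerate}
\item[$(i)$] $[1,N]=\{1,\dots,N\}$, and $M_W$ is the principal submatrix of $M$ indexed by $W$.
\item[$(ii)$] Algebras are graded by the character group $X(H)$, so that graded ideals are the same as $H$-invariant ideals. In a division ring of fractions, too, \emph{homogeneous} means $H$-eigenvector.
\item[$(iii)$] $\X=X(H)\otimes\Q$, and $\X^*$ is its dual space.
\end{enumerate}

\section{Pairs of $H$-primes in CGL extensions}

\subsection{CGL extensions and Cauchon diagrams}

\begin{defn}[\cite{LLR,GY}]\label{def:cgl}
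Let $R=\K[X_1][X_2;\sigma_2,\delta_2]\cdots[X_N;\sigma_N,\delta_N]$, and let $R_j$ be the subalgebra generated by $X_1,\dots,X_j$. Then $R$ is a \emph{CGL extension} if a torus $H$ acts rationally on it by automorphisms and, for each $j$:
\begin{enumerate}
\item $X_j$ is homogeneous, of degree $\chi_j$ say;
\item $\delta_j$ is locally nilpotent;
\item some $h_j\in H$ acts on $R_{j-1}$ as $\sigma_j$, and $q_j:=\chi_j(h_j)$ is not a root of unity.
\end{enumerate}
Put $\lambda_{j,i}=\chi_i(h_j)$ for $i<j$. We call $R$ \emph{uniparameter}, with matrix $M=(a_{i,j})$, if $M$ is an antisymmetric integer matrix and $\lambda_{j,i}=q^{a_{j,i}}$ for all $i<j$.
\end{defn}

All $H$-primes of $R$ are completely prime \cite[Proposition 4.2]{GL}. Most of our proofs are inductions on $N$, starting from $R_0=\K$. We write
$$R=A[x;\sigma,\delta],\qquad A=R_{N-1},\qquad \chi=\chi_N.$$
The map $\delta$ is homogeneous of degree $\chi$. By \cite[\S2]{C} and \cite[Lemma 2.6]{LLR}, there is a graded isomorphism $\theta:A[x^{\pm1};\sigma]\to R[x^{-1}]$ with $\theta(x)=x$ and
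$$\theta(a)=\sum_{k\ge0}\frac{(1-q_N)^{-k}}{[k]!_{q_N}}\,\delta^k\sigma^{-k}(a)\,x^{-k}\qquad(a\in A).$$
Induction on the order of nilpotence of $\delta$ at $a$ gives
\begin{equation}\label{eq:inv}
\theta^{-1}(a)\in a+\sum_{k\ge1}\K\,\delta^k\sigma^{-k}(a)\,x^{-k}.
\end{equation}

We recall a standard fact.

\begin{lem}\label{lem:induced}
Let $C$ be a graded algebra on which $\sigma$ acts as $h_N$, and let $y$ have degree $\chi$. Then every graded ideal of $C[y^{\pm1};\sigma]$ is generated by its intersection with $C$.
\end{lem}

\begin{proof}
The automorphism $f\mapsto y^{-1}h_N(f)y$ preserves every graded ideal. It acts on $Cy^i$ by the scalar $q_N^i$, and these scalars are distinct.
\end{proof}

Consequently the $H$-primes of $R$ are of two kinds.
\begin{itemize}
\item Those not containing $x$ are the ideals $P^\circ=R\cap\theta(P)R[x^{-1}]$, where $P$ is an $H$-prime of $A$. The map $P\mapsto P^\circ$ preserves and reflects inclusions. We use $\theta$ to identify
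\begin{equation}\label{eq:white}
(R/P^\circ)[x^{-1}]=(A/P)[x^{\pm1};\sigma].
\end{equation}
By \eqref{eq:inv}, the image of $a\in A$ in this ring is $a+P$ plus terms with negative powers of $x$.
\item Those containing $x$ are the ideals $P^\bullet=P+Rx$, where $P$ is an $H$-prime of $A$ that contains $\delta(A)$. Here $R/P^\bullet=A/P$.
\end{itemize}
Define $W(J)\subseteq[1,N]$ recursively by $W(P^\circ)=W(P)\cup\{N\}$ and $W(P^\bullet)=W(P)$. This is the set of white boxes of the Cauchon diagram of $J$, and the height of $J$ is $N-|W(J)|$ by \cite{GLL}.

Induction shows that $R$ has a largest $H$-prime. Indeed, if $\mathfrak M$ is the largest $H$-prime of $A$, then that of $R$ is $\mathfrak M^\bullet$ when $\delta(A)\subseteq\mathfrak M$, and $\mathfrak M^\circ$ otherwise.

\subsection{The quantum torus of an $H$-prime}

Define $\T(J)$ recursively by $\T(0)=\K$ when $N=0$, and by
$$\T(P^\bullet)=\T(P),\qquad \T(P^\circ)=\T(P)[x^{\pm1};\sigma].$$
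This is Cauchon's quantum torus. It has generators $T_j^{\pm1}$ for $j\in W(J)$, where $T_j$ has degree $\chi_j$ and $T_jT_i=\lambda_{j,i}T_iT_j$ for $i<j$. It is obtained from $R/J$ by successively inverting Ore sets of homogeneous elements.

Let $\T$ be any quantum torus with homogeneous generators. Its \emph{monomials} are the nonzero scalar multiples of products of powers of the generators. Taking lexicographic leading terms defines a group homomorphism $\lt$ from $\Fract(\T)^\times$ to the group of monomials. It commutes with every automorphism that rescales the generators, and so it preserves the degrees of homogeneous elements.

Let $\Gamma(\T)$ be the group of monomials modulo $\K^*$, tensored with $\Q$. It carries a linear map $\deg:\Gamma(\T)\to\X$. It also carries an alternating form $\omega$ with values in $\K^*\otimes\Q$, given by commutators. Isomorphisms between such spaces are always required to preserve both $\deg$ and $\omega$.

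For $W\subseteq[1,N]$, let $\Gamma_W$ be the space with basis $(e_j)_{j\in W}$, where $\deg e_j=\chi_j$ and $\omega(e_j,e_i)=\lambda_{j,i}\otimes1$ for $i<j$. Then $\Gamma(J):=\Gamma(\T(J))$ equals $\Gamma_{W(J)}$.

Fix a linear form $\varphi:\K^*\otimes\Q\to\Q$ with $\varphi(q_j)\ne0$ for all $j$. In the uniparameter case we also require $\varphi(q)\neq0$. Such a form exists because these elements have infinite order. Define $\eta_j\in\X^*$ by $\eta_j(\alpha)=\varphi(\alpha(h_j))$. Then
\begin{equation}\label{eq:eta}
\eta_j(\chi_j)=\varphi(q_j),\qquad \varphi\omega(e_j,m)=\eta_j(\deg m)\quad\text{for } m\in\Gamma_{[1,j-1]}.
\end{equation}
We write $\rad\Gamma_W\subseteq\rad_\varphi\Gamma_W$ for the radicals of $\omega$ and of $\varphi\omega$.

A nonzero element $f\in\Fract(R/J)$ will be called \emph{$H$-normal} if it is homogeneous and conjugation by $f$ agrees with the action of an element of $H$.

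\begin{lem}\label{lem:torus}
Let $J$ be an $H$-prime of $R$.
\begin{enumerate}
\item For every $W$, the map $\deg$ is injective on $\rad_\varphi\Gamma_W$.
\item Let $\psi$ be a homomorphism from $\Fract(R/J)^\times$ to the monomials of a quantum torus $\T$. Suppose that $\psi$ fixes $\K^*$ and preserves the degrees of homogeneous elements. Then $\psi$ induces an injection $\Gamma(J)\to\Gamma(\T)$ preserving $\deg$ and $\omega$.
\item Every $H$-normal element of $\Fract(R/J)$ is a monomial of $\T(J)$.
\item $d(J)=\dim\rad\Gamma(J)$, which is the rank of the group of central monomials of $\T(J)$ modulo $\K^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $m=m'+ke_j$ lies in $\rad_\varphi\Gamma_W$ and has degree $0$, where $m'\in\Gamma_{[1,j-1]}$ and $k\ne0$. Then $0=\varphi\omega(e_j,m)=\eta_j(\deg m')=-k\varphi(q_j)$, a contradiction.

(2) The induced map preserves degrees and commutators. Its kernel therefore consists of radical vectors of degree $0$, and (1) applies.

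(3) If $f$ is $H$-normal, conjugation by $f$ rescales each $T_j$. Applying $\lt$, we see that conjugation by $\lt(f)$ rescales $T_j$ by the same factor. So $f\lt(f)^{-1}$ is central and $H$-fixed. Such elements are scalars by \cite[Theorem II.6.4]{BG}.

(4) Localise $R/J$ at all its nonzero homogeneous elements. The stratum of $J$ is homeomorphic to the spectrum of the centre of this localisation \cite[Theorem II.2.13]{BG}. By (3), that centre is spanned by the central monomials of $\T(J)$.
\end{proof}

In the uniparameter case both radicals of $\Gamma_W$ equal $\ker M_W$, and (4) is the formula of \cite[Theorem 3.1]{BL}.

\subsection{The two $H$-primes over a $\delta$-stable ideal}

If $J$ is an $H$-prime of $R$, then $J\cap A$ is an $H$-prime of $A$. It is $\delta$-stable because $\delta(a)=xa-\sigma(a)x$. For an $H$-prime $P$ of $A$ we put $P^\flat=P^\circ\cap A$.

\begin{prop}\label{prop:pair}
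Let $P$ be a $\delta$-stable $H$-prime of $A$.
\begin{enumerate}
\item There is an element $c\in\T(P)$, zero or homogeneous of degree $\chi$, such that $\delta(b)=cb-\sigma(b)c$ for all $b\in\Fract(A/P)$.
\item Exactly two $H$-primes of $R$ contract to $P$. One is $P^\circ=PR$. The other is the kernel $P^+$ of the homomorphism $R\to\Fract(A/P)$ that extends $A\to A/P$ and sends $x$ to $c$. If $\delta(A)\subseteq P$, then $P^+=P^\bullet$.
\item $\Gamma(P^+)\cong\Gamma(P)$. In particular, $|W(P^+)|=|W(P)|$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Extend $\delta$ to $\Fract(A/P)$. Since $\delta(s^{-1})=-\sigma(s)^{-1}\delta(s)s^{-1}$, it preserves $\T(P)$. Decompose it according to the grading of $\T(P)$ by exponent vectors. This writes $\delta$ as a finite sum of $\sigma$-derivations $\partial$, for each of which there is a monomial $T$ of degree $\chi$ such that $\partial(b)\in\K Tb$ for all monomials $b$.

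Fix a monomial $b$ and write
$$\partial(T)=\alpha T^2,\qquad \partial(b)=\beta Tb,\qquad \sigma(b)=\lambda b,\qquad Tb=\mu bT.$$
Since $\sigma(T)=q_NT$, applying $\partial$ to the last relation gives $q_N\beta+\alpha=\alpha\lambda\mu^{-1}+\beta$. This says that $\partial(b)=c_\partial b-\sigma(b)c_\partial$, where $c_\partial=\alpha(1-q_N)^{-1}T$. Take $c=\sum c_\partial$. The resulting identity extends from $\T(P)$ to its division ring of fractions.

(2) The formulas for $\theta$ and $\theta^{-1}$ show that $P^\circ=PR$. Let $F$ be the localisation of $A/P$ at its nonzero homogeneous elements, and put $y=x-c$. The corresponding localisation of $R/PR$ is
$$F[x;\sigma,\delta]=F[y;\sigma].$$
By Lemma \ref{lem:induced}, each nonzero graded ideal of this ring contains a power of $y$. Hence its $H$-primes are $0$ and $(y)$, which gives the two ideals in the statement. If $\delta(A)\subseteq P$, then $c=0$.

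(3) The tori $\T(P^+)$ and $\T(P)$ have the same division ring of fractions, with the same action of $H$. Apply Lemma \ref{lem:torus}(2) to the two leading term maps.
\end{proof}

If an $H$-prime $P$ of $A$ is not $\delta$-stable, then $P\ne P^\flat$, and so $P^\circ\neq(P^\flat)^\circ$. Therefore
\begin{equation}\label{eq:unstable}
P^\circ=(P^\flat)^+\qquad\text{if $P$ is not $\delta$-stable.}
\end{equation}

\section{The range of dimensions for uniparameter CGL extensions}

\subsection{Reflections}

In this subsection the parameters are still arbitrary. Equip $\X\oplus\X^*$ with the symmetric bilinear form
$$\langle(\alpha,\eta),(\alpha',\eta')\rangle=\eta(\alpha')+\eta'(\alpha).$$
The vector $\rho_j=(\chi_j,\eta_j)$ satisfies $\langle\rho_j,\rho_j\rangle=2\varphi(q_j)\ne0$. It therefore defines a reflection
$$r_j(\ell)=\ell-\frac{\langle\ell,\rho_j\rangle}{\varphi(q_j)}\,\rho_j.$$
For $W\subseteq[1,N]$, put
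$$L_W=\big\{(\deg m,\eta)\ \big|\ m\in\Gamma_W,\ \eta\in\X^*,\ \varphi\omega(m,n)=\eta(\deg n)\text{ for all }n\in\Gamma_W\big\}.$$
This subspace depends only on the isomorphism class of $\Gamma_W$. We write $L(J)=L_{W(J)}$. By Lemma \ref{lem:torus}(1),
\begin{equation}\label{eq:dimL}
\dim(L_W\cap\X)=\dim\rad_\varphi\Gamma_W.
\end{equation}

\begin{lem}\label{lem:refl}
If $W\subseteq[1,j-1]$, then $L_{W\cup\{j\}}=r_j(L_W)$.
\end{lem}

\begin{proof}
Take $m=m'+ke_j$ with $m'\in\Gamma_W$, and take $\eta\in\X^*$. Write $\eta=\eta'+k\eta_j$ and $\ell=(\deg m',\eta')$, so that $(\deg m,\eta)=\ell+k\rho_j$. Consider the condition $\varphi\omega(m,n)=\eta(\deg n)$.

By \eqref{eq:eta}, for $n\in\Gamma_W$ it reads $\varphi\omega(m',n)=\eta'(\deg n)$. These are the conditions that define $L_W$. For $n=e_j$ it reads
$$-\eta_j(\deg m')=\eta'(\chi_j)+k\varphi(q_j),$$
which says that $\ell+k\rho_j=r_j(\ell)$.
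\end{proof}

The next result shows that a subset which does not come from a Cauchon diagram can be replaced by one which does.

\begin{prop}\label{prop:all}
For every $W\subseteq[1,N]$ there is an $H$-prime $J$ of $R$ with $L(J)=L_W$.
\end{prop}

\begin{proof}
By induction, $A$ has an $H$-prime $P$ with $L(P)=L_{W\setminus\{N\}}$. If $N\in W$, take $J=P^\circ$ and apply Lemma \ref{lem:refl}.

Suppose that $N\notin W$. If $P$ is $\delta$-stable, take $J=P^+$ and apply Proposition \ref{prop:pair}(3). If it is not, then \eqref{eq:unstable} and Proposition \ref{prop:pair}(3) give
$$r_NL(P)=L(P^\circ)=L\big((P^\flat)^+\big)=L(P^\flat).$$
As $r_N$ is an involution, $J=(P^\flat)^\circ$ satisfies $L(J)=r_NL(P^\flat)=L(P)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

Let $R$ be uniparameter. By \eqref{eq:dimL} and Lemma \ref{lem:torus}(4),
$$\dim(L_W\cap\X)=\dim\ker M_W\qquad\text{and}\qquad d(J)=\dim(L(J)\cap\X).$$
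Proposition \ref{prop:all} now shows that the dimensions of the strata are exactly the nullities of the matrices $M_W$, for $W\subseteq[1,N]$. Removing one element from $W$ lowers the nullity by at most one, and the nullity is $0$ for $W=\emptyset$. So these nullities are $0,1,\dots,\Delta(M)$. \qed

\section{Chains of $H$-primes}

From now on, until \S5, the parameters are arbitrary.

\subsection{Steps and their valuations}

Call an inclusion $J\subset J'$ of $H$-primes a \emph{step} if $|W(J')|=|W(J)|-1$.

\begin{lem}\label{lem:types}
If $J\subsetneq J'$ are $H$-primes, then $|W(J')|<|W(J)|$. Every step of $R$ has one of the following forms.
\begin{enumerate}
\item[(i)] $P^\bullet\subset P'^\bullet$, where $P\subset P'$ is a step of $A$.
\item[(ii)] $P^\circ\subset P'^\circ$, where $P\subset P'$ is a step of $A$.
\item[(iii)] $P^\circ\subset P^\bullet$, where $\delta(A)\subseteq P$.
\item[(iv)] $P^\circ\subset P'^\bullet$, where $P$ is not $\delta$-stable and $P^\flat\subset P'$ is a step of $A$.
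\end{enumerate}
\end{lem}

\begin{proof}
By induction, we need only consider an inclusion $P^\circ\subset P'^\bullet$. It implies $P^\flat\subseteq P'$. If $P$ is $\delta$-stable, then $P^\flat=P$ and $|W(P^\circ)|=|W(P)|+1$. The claims follow, and a step must have $P=P'$. If $P$ is not $\delta$-stable, then $|W(P^\circ)|=|W(P^\flat)|$ by \eqref{eq:unstable}. Also $P^\flat\ne P'$, since $(P^\flat)^+=P^\circ\neq P'^\bullet=P'^+$. The claims follow again.
\end{proof}

Let $J\subset J'$ be a step and put $B=R/J$. Let $\nu:\Fract(B)^\times\to\Z$ be a surjective valuation, with valuation ring $V$ and maximal ideal $\m$. We call $\nu$ a \emph{valuation of the step} if:
\begin{enumerate}
\item[(V1)] $B\subseteq V$ and $B\cap\m=J'/J$;
\item[(V2)] every element of $V$ has the form $s^{-1}b$ with $s,b\in B$ and $s\notin J'/J$.
\end{enumerate}
These conditions determine $V$. Hence $\nu$ is unique and $H$-invariant, and $V/\m=\Fract(R/J')$. We write $\bar f$ for the residue of $f\in V$.

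\begin{lem}\label{lem:val}
Every step $J\subset J'$ has a valuation $\nu$. Moreover, there is a homogeneous element $\pi$ with $\nu(\pi)=1$ such that the automorphism $\tau$ of $V/\m$ induced by conjugation by $\pi$ rescales the generators of $\T(J')$.
\end{lem}

\begin{proof}
We use induction and the list in Lemma \ref{lem:types}. Case (i) is immediate. In case (iii) we have $B=(A/P)[x;\sigma]$, and we take the $x$-adic valuation with $\pi=x$.

In case (ii), use \eqref{eq:white} and extend the $\sigma$-invariant valuation of $P\subset P'$ by
\begin{equation}\label{eq:gauss}
\nu\Big(\sum f_ix^i\Big)=\min_i\nu(f_i)\qquad(f_i\in\Fract(A/P)).
\end{equation}
Condition (V1) is clear. The same $\pi$ serves, since it commutes with $x$ up to a scalar. To check (V2), write $f\in V$ as $g^{-1}g'$ with $g,g'\in(A/P)[x;\sigma]$. Multiply $g$ and $g'$ on the left by a power of $\pi$ so that $\nu(g)=0$. All their coefficients then have nonnegative value. We can clear the denominators of these coefficients, one at a time, using elements of $A/P$ outside $P'/P$. A final multiplication by a power of $x$ brings $g$ and $g'$ into $B$.

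In case (iv), \eqref{eq:unstable} shows that $B$ is the subring of $\Fract(A/P^\flat)$ generated by $A/P^\flat$ and the image $c$ of $x$. Here $c\ne0$ and $c\in J'/J$. Take $\nu$ and $\pi$ from the step $P^\flat\subset P'$. If $\nu(c)\le0$, then $c^{-1}=s^{-1}a$ with $s,a\in A/P^\flat$ and $s\notin P'/P^\flat$. This gives $s=ac\in J'/J$, a contradiction. So $\nu(c)>0$, and (V1) follows. The remaining properties are inherited, because $\T(J')=\T(P')$.
\end{proof}

\begin{lem}\label{lem:drop}
Let $\nu$ be the valuation of a step $J\subset J'$. If $\nu(z)\ne0$ for some central monomial $z\in\T(J)$, then $d(J')=d(J)-1$.
\end{lem}

\begin{proof}
Since $\lt$ commutes with $\tau$, the formula
$$\psi(f)=\lt\big(\overline{f\pi^{-\nu(f)}}\big)\,\pi^{\nu(f)}$$
defines a homomorphism from $\Fract(R/J)^\times$ to the monomials of the quantum torus $\T(J')[\pi^{\pm1};\tau]$. This torus has $|W(J)|$ generators, so Lemma \ref{lem:torus}(2) identifies its space $\Gamma$ with $\Gamma(J)$. Under this identification $\Gamma(J')$ is the kernel of $\nu$. Thus $\Gamma(J)$ is the direct sum of $\Gamma(J')$ and the line spanned by $z$. That line lies in the radical, so $\dim\rad\Gamma(J)=\dim\rad\Gamma(J')+1$.
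\end{proof}

\begin{lem}\label{lem:transfer}
Let $P$ be an $H$-prime of $A$ that is not $\delta$-stable. Put $J=P^\circ$, so that $\Fract(R/J)=\Fract(A/P^\flat)$.
\begin{enumerate}
\item The inclusion $P^\flat\subset P$ is a step. In terms of \eqref{eq:white}, its valuation is $-\deg_x$, and its residue map sends an element of $x$-degree $0$ to its leading coefficient.
\item The valuation of any other step $P^\flat\subset P_1$ is also the valuation of a step $J\subset J'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:inv}, we have $P^\flat\subseteq P$. Moreover $-\deg_x$ is nonnegative on $A/P^\flat$, it is positive exactly on $P/P^\flat$, and the coefficient of $x^0$ is given by reduction modulo $P$. The inclusion is a step because $|W(P^\flat)|=|W(J)|=|W(P)|+1$. By (V2), its valuation has the same sign as $-\deg_x$ on every element. So the two valuations coincide.

(2) We first show that $P_1$ is $\delta$-stable. From $(P^\flat)^\circ\subseteq P_1^\circ$ we get $P^\flat\subseteq P_1^\flat$. If $P_1$ were not $\delta$-stable, then $|W(P_1^\flat)|=|W(P_1)|+1=|W(P^\flat)|$. Lemma \ref{lem:types} would give $P_1^\flat=P^\flat$, and \eqref{eq:unstable} would give $P_1=P$.

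Let $V$ and $\m$ belong to the step $P^\flat\subset P_1$. The formula
$$\delta(s^{-1}a)=\sigma(s)^{-1}\big(\delta(a)-\delta(s)s^{-1}a\big)$$
shows that $\delta(\m)\subseteq\m$. Let $c\ne0$ be the image of $x$ in $R/J$. By Proposition \ref{prop:pair}(1),
$$\delta(c^{-1})=cc^{-1}-\sigma(c^{-1})c=1-q_N^{-1}\notin\m.$$
Hence $c^{-1}\notin\m$. So $c\in V$, and $R/J\subseteq V$.

The preimage $J'$ of $\m$ in $R$ is an $H$-prime that contains $J$ and contracts to $P_1$. Since $R/J'$ embeds in $V/\m=\Fract(A/P_1)$, we have $J'\neq P_1R$, and so $J'=P_1^+$. Thus $|W(J')|=|W(P_1)|=|W(J)|-1$, and (V1) and (V2) hold for $J\subset J'$.
\end{proof}

\subsection{Units}

\begin{lem}\label{lem:regular}
Let $B=R/J$ and $f\in\Fract(B)$. Suppose that $If\subseteq B$ for some nonzero graded ideal $I$ of $B$, and that $\nu(f)\ge0$ for the valuation $\nu$ of every step starting at $J$. Then $f\in B$.
\end{lem}

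\begin{proof}
The case $N=0$ is trivial, and the case $J=P^\bullet$ follows by induction. So let $J=P^\circ$. The left ideal $B[x^{-1}]I$ is a two-sided graded ideal of the noetherian localisation $B[x^{-1}]$. By Lemma \ref{lem:induced} it contains a nonzero graded ideal $I_0$ of $A/P$. Hence $f=\sum f_ix^i$ with $f_i\in\Fract(A/P)$ and $I_0f_i\subseteq A/P$. By \eqref{eq:gauss} and induction, each $f_i$ lies in $A/P$. Thus $f\in B[x^{-1}]$.

Suppose that $P$ is $\delta$-stable, and use the notation $F$, $y$ from the proof of Proposition \ref{prop:pair}. The extension of $I$ to $F[y;\sigma]$ contains a power of $y$, so $f\in F[y^{\pm1};\sigma]$. The $y$-adic valuation satisfies (V1) and (V2) for the step $PR\subset P^+$. Therefore $f\in F[y;\sigma]=F[x;\sigma,\delta]$. Since $fx^n$ lies in $B=(A/P)[x;\sigma,\delta]$ for some $n$, we conclude that $f\in B$.

Suppose that $P$ is not $\delta$-stable. Put $C=A/P^\flat$, and let $c$ be the image of $x$ in $B\subseteq\Fract(C)$. For $a\in A\setminus P$ and $k\ge0$, the image of $ax^k$ in \eqref{eq:white} has leading term $(a+P)x^k$. Subtracting such elements of $B$ from $f$ does not affect the hypotheses, so we may assume that $\deg_xf\le0$. By Lemma \ref{lem:transfer}, $f$ then has nonnegative value at every step starting at $P^\flat$.

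It remains to check the first hypothesis over $C$. The graded ideal $I\cap C$ is nonzero. The finitely generated left $C$-module $(I\cap C)f$ lies in
$$B_n=\sum_{i\le n}Cc^i=\sum_{i\le n}c^iC$$
for some $n$. The set $I_1=\{a\in C\mid aB_n\subseteq C\}$ is a graded ideal of $C$. It is nonzero because $1,c,\dots,c^n$ have a common left denominator. Now $I_1(I\cap C)f\subseteq C$, and induction gives $f\in C\subseteq B$.
\end{proof}

If $f$ is $H$-normal, then $\{b\in B\mid bf\in B\}$ is a nonzero graded two-sided ideal. Applying Lemma \ref{lem:regular} to $f$ and $f^{-1}$, we obtain the following criterion.
\begin{equation}\label{eq:unit}
\begin{gathered}
\text{An $H$-normal element is a unit of $R/J$ if and only if}\\
\text{it has value $0$ at every step starting at $J$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:lift}
Let $\nu$ be the valuation of a step $J\subset J'$, and let $f\in\Fract(R/J)$ be $H$-normal. If $\nu(f)=0$ and $\bar f$ is a unit of $R/J'$, then $f$ is a unit of $R/J$.
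\end{lem}

\begin{proof}
We use induction and Lemma \ref{lem:types}. In case (i) apply the induction hypothesis to $P\subset P'$. In case (iv) apply it to $P^\flat\subset P'$, which has the same valuation. In the other two cases, Lemma \ref{lem:torus}(3) gives $f=ax^k$, where $a$ is an $H$-normal element of $\Fract(A/P)$. In case (iii) we have $k=\nu(f)=0$, so $f=\bar f$ is a unit of $A/P\subseteq R/J$.

Consider case (ii). Since $\bar ax^k$ is a unit of $(A/P')[x^{\pm1};\sigma]$, the element $\bar a$ is a unit of $A/P'$. By induction $a$ is a unit of $A/P$. So $f$ has value $0$ at every step of type (ii) starting at $J$. By \eqref{eq:unit}, we may assume that some step of type (iii) or (iv) also starts at $J$.

Then the largest $H$-prime $\mathfrak M$ of $A$ contains $\delta(A)$. Hence $J'\subseteq\mathfrak M^\circ$ and $R/\mathfrak M^\circ=(A/\mathfrak M)[x;\sigma]$. The image of $\bar f=\bar ax^k$ in this polynomial ring is a unit, which forces $k=0$.

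If $P$ is $\delta$-stable, the only step from $J$ that is not of type (ii) is of type (iii). There $f$ has value $k=0$, and \eqref{eq:unit} applies. If $P$ is not $\delta$-stable, Lemma \ref{lem:transfer}(1) shows that $f$ has value $0$ and residue $a$ at the step $P^\flat\subset P$. By induction $f$ is a unit of $A/P^\flat\subseteq R/J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

The units of the graded domain $R/J$ are homogeneous. So its central units are central monomials, by Lemma \ref{lem:torus}(3), and $u(J)\le d(J)$. By Lemma \ref{lem:torus}(1), a central monomial is determined up to a scalar by its degree. If $J\subseteq J'$, then central units of $R/J$ map to central units of $R/J'$ of the same degree. Hence
$$d(J')\ge u(J')\ge u(J).$$

Suppose that $d(J)>u(J)$. Then some central monomial $z$ is not a unit of $R/J$. By \eqref{eq:unit} there is a step $J\subset J_1$ whose valuation satisfies $\nu(z)\ne0$. Lemma \ref{lem:drop} gives $d(J_1)=d(J)-1$.

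We claim that $u(J_1)=u(J)$. Modulo scalars, the central monomials of $\T(J)$ of value $0$ form a group of rank $d(J)-1$. Taking residues preserves degrees, so it embeds this group in the group of central monomials of $\T(J_1)$ modulo scalars. The image has finite index, since the ranks agree. Thus each central unit of $R/J_1$ has a positive power which is the residue of a central monomial of $\T(J)$. By Lemma \ref{lem:lift}, that monomial is a unit of $R/J$. This proves the claim.

The chain is now obtained by induction on $d(J)-u(J)$. Each step raises the height by one. \qed

\begin{rem}
The chains constructed in \cite{BL} for $\oq$ also have increasing Cauchon diagrams. For augmented $R$ we can arrange this as well, at the cost of saturation. Let $k=\min W(J)$. The $H$-prime of $R_{k-1}$ from which $J$ is built is generated by $X_1,\dots,X_{k-1}$, and so it contains $\delta_k(R_{k-1})$. We may therefore colour $k$ black. This enlarges the $H$-primes at all later stages, so the later black boxes remain admissible. It lowers $d$ by at most one. Repeating until all boxes are black, we meet the dimensions $d(J),d(J)-1,\dots,0$ in this order.

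In general the two properties cannot be combined. Take generators $y,t,x,z$, in this order, with
$$ty=yt,\quad xt=tx,\quad xy=q^{-1}yx+t,\quad zy=qyz,\quad zt=qtz,\quad zx=xz.$$
The $H$-prime with white set $\{t,x,z\}$ has $d=1$. The only white sets obtained from it by removing one element are $\{x,z\}$ and $\{t,x\}$, and both have $d=2$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:multi}}

(1) By Proposition \ref{prop:all} there is an $H$-prime $J$ with $L(J)=L_\emptyset=\X^*$. By \eqref{eq:dimL} we have $\rad_\varphi\Gamma(J)=0$. Hence $d(J)=0$.

(2) The ideal generated by $X_1,\dots,X_N$ has quotient $\K$. So it is the largest $H$-prime, and its stratum has dimension $0$. Now apply Theorem \ref{thm:chain}.

(3) Let $C$ be the quantised Weyl algebra with generators $y,x,y',x'$, in this order, and relations
\begin{gather*}
xy=q^{-1}yx+1,\qquad y'y=yy',\qquad y'x=xy',\\
x'y=q^{-1}yx',\qquad x'x=qxx',\qquad x'y'=q^{-1}y'x'+t,
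\end{gather*}
where $t=xy-yx$. The relations $ty=q^{-1}yt$ and $tx=qxt$ show that $C$ is an iterated Ore extension. It is a CGL extension for the grading
$$\deg x=-\deg y=(1,0),\qquad \deg x'=-\deg y'=(0,1),$$
with $h_1=h_2=(q,1)$, $h_3=(1,q)$ and $h_4=(q,q)$.

Choose complex numbers $p_{ij}$, for distinct $i,j\in[1,n]$, such that $q$ and the $p_{ij}$ are multiplicatively independent. Let $R$ be the twisted tensor product of $n$ copies $C_1,\dots,C_n$ of $C$ in which
$$fg=p_{ij}^{\,a'b}\,p_{ji}^{-ab'}\,gf$$
for $f\in C_i$ of degree $(a,a')$ and $g\in C_j$ of degree $(b,b')$. This is a CGL extension for $H=(\mathbb C^*)^{2n}$. The ideal generated by all $t_i,y_i',x_i'$ has quotient $\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$, so it is an $H$-prime with $d=n$.

Let $J$ be any $H$-prime. Each $x_i$ is white, because the corresponding derivation takes the value $1$. If $x_i'$ and $y_i'$ are both black, then the $H$-prime at the stage $x_i$ contains $t_i$. As $t_i$ is a scalar multiple of $\theta(y_i)x_i$, the box $y_i$ is then black too. So either the white set is $\{x_1,\dots,x_n\}$, and $d(J)=n$, or one of $x_i',y_i'$ is white for some $i$.

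In the second case, let $m\in\rad\Gamma(J)$ have degree $((a_j,a_j'))_{j}$. Pairing $m$ with $x_k$ and taking the exponent of $p_{jk}$ gives $a_j'=0$ for all $j\neq k$. Since $k$ is arbitrary, all $a'_j$ vanish. Pairing $m$ with the white generator $x_i'$ or $y_i'$ and taking the exponent of $p_{ij}$ gives $a_j=0$ for all $j\ne i$. By Lemma \ref{lem:torus}(1), $d(J)\le1$. \qed

\section{Quantised nilradicals}

In this section we prove Theorem \ref{thm:flag}. Let $\Phi$ be the root system of $\mathfrak g$, with simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\varpi_i$. We use the coordinates of \cite{Bou}.

For each element $w$ of the Weyl group, $U_q[w]$ is a uniparameter CGL extension (see \cite[\S3.3]{BL}). Its strata have the dimensions $\dim\ker(v+w)$, for $v\le w$ in the Bruhat order \cite{BCL2}. Put
$$\Delta(w)=\max_{v\le w}\dim\ker(v+w),$$
and note that $\Delta(w^{-1})=\Delta(w)$. Let $w_S$ be the element that makes negative exactly those positive roots which are roots of $\mathfrak n_S$. Thus $w_S=w_0w_0'$, where $w_0$ and $w_0'$ are the longest elements of the Weyl group and of its subgroup generated by the $s_i$ with $i\notin S$. We have $U_q(\mathfrak n_S)=U_q[w_S^{-1}]$. By Theorem \ref{thm:range}, it remains to compute $\Delta_S=\Delta(w_S)$.

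\subsection{Comparison with subsystems}

Given a vector $\xi$, choose a positive system for which it is dominant, and let $S$ be the set of $i$ with $(\alpha_i,\xi)>0$. We write $\Delta(\Phi,\xi)=\Delta_S$. This number is unchanged when an automorphism of $\Phi$ is applied to $\xi$. It is defined in the same way for reducible $\Phi$, and is then additive over the components. Part (2) of the next lemma uses the pattern map of Billey and Braden \cite{BB}.

\begin{lem}\label{lem:sub}
\begin{enumerate}
\item If $S\subseteq S'$, then $w_S\le w_{S'}$ and $\Delta_S\le\Delta_{S'}$.
\item If $\Phi'\subseteq\Phi$ is a root subsystem, then $\Delta(\Phi',\xi)\le\Delta(\Phi,\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $w_{S'}=gw_S$ with $\ell(w_{S'})=\ell(g)+\ell(w_S)$. So $v\le w_S$ implies $gv\le w_{S'}$.

(2) Use the positive system $\Phi'\cap\Phi^+$ for $\Phi'$. Let $w$ and $w'$ be the elements attached to $(\Phi,\xi)$ and $(\Phi',\xi)$. They change the signs of the same roots of $\Phi'$, so $g=ww'^{-1}$ preserves the sign of every root of $\Phi'$. For $\beta>0$ we have $vs_\beta<v$ if and only if $v\beta<0$. Hence $v'\le w'$ in the Weyl group of $\Phi'$ implies $gv'\le w$. Finally, $\ker(gv'+w)=\ker(v'+w')$.
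\end{proof}

\subsection{Classical types}

Write $w=w_S$, and let $\xi$ be a dominant vector corresponding to $S$. Each cycle of the signed permutation $w^{-1}v$ contributes at most $1$ to $\dim\ker(v+w)$.

\subsubsection*{Type $A_{n-1}$}
Here $\dim\ker(v+w)$ is the number of cycles of even length of $w^{-1}v$. It is therefore at most $\fl n$. We have $w(i)\ge i-b$ for all $i$, with equality for $i>b$. The inequalities $v(i)\ge i-b$ persist for all $v\le w$. On a cycle of $w^{-1}v$ that avoids $[1,b]$ we thus have $v(i)\ge w(i)$, while $v$ and $w$ take the same set of values. Such a cycle is trivial. Hence $\Delta_S\le b$, and by symmetry $\Delta_S\le n-a$.

For the lower bound we split the coordinates of $\xi$ into groups and apply Lemma \ref{lem:sub}(2). A pair of unequal coordinates contributes $1$. If no value occurs more than $n/2$ times, there are $\fl n$ disjoint such pairs. If a value occurs more than $n/2$ times and is the largest or the smallest value, there are $n-a$ or $b$ such pairs.

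In the remaining case, a value $\beta$ occurs more than $n/2$ times, and there are coordinates $\alpha>\beta>\gamma$. Set these two coordinates aside, and pair each other coordinate different from $\beta$ with a copy of $\beta$. With at most one coordinate omitted, what remains is a group $(\alpha,\beta,\dots,\beta,\gamma)$ with an even number $2r$ of copies of $\beta$. The element attached to this group is the transposition $(1,\,2r+2)$. It lies above $s_2s_4\cdots s_{2r}$, so the group contributes $r+1$. The total is $\fl n$.

\subsubsection*{Types $B_n$ and $C_n$}
The two types have the same elements $w_S$, so we consider $B_n$. The vector $\xi$ has $b$ nonzero coordinates, and $w$ makes exactly $b$ sign changes. The number of sign changes of an element is the number of occurrences of $s_n$ in a reduced word. So each $v\le w$ makes at most $b$ sign changes. Let $f$ be the number of indices $i$ with $v\varepsilon_i=-w\varepsilon_i$. Then $f\le2b$ and
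\begin{equation}\label{eq:f}
\dim\ker(v+w)\le f+\frac{n-f}2\le b+\frac n2.
\end{equation}

For the lower bound, consider a group of $p$ coordinates of which exactly one is nonzero. The attached element $s_1\cdots s_p\cdots s_1$ changes the sign of $\varepsilon_1$. It lies above the product $s_ps_{p-2}\cdots$, taken over indices at least $2$. So the group contributes at least $1+\fl p$. If $2b\ge n$, use $b$ such groups of size at most $2$; the total is $n$. If $2b<n$, use $b-1$ groups of size $2$ and one further group; the total is $b+\fl n$.

\subsubsection*{Type $D_n$, upper bounds}
We have $\Delta_S\le2\fl n$, since $-1$ is not in the Weyl group when $n$ is odd.

Suppose that $b\le n-2$. For an element $v$, count the indices $i<n$ with $v\varepsilon_i\in\{-\varepsilon_1,\dots,-\varepsilon_{n-1}\}$. This count increases weakly with the Bruhat order, as it is one of the usual rank functions on the permutations of $\varepsilon_1,\dots,\varepsilon_n,-\varepsilon_n,\dots,-\varepsilon_1$. It equals $b$ for $w$. Hence $f\le2b+1$ for $v\le w$. If the first inequality in \eqref{eq:f} is an equality, then $w^{-1}v$ consists of $f$ sign changes and of $2$-cycles with an even number of signs, so $f$ is even. Thus $\Delta_S\le b+\fl n$.

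Suppose that $S=\{n\}$ and $\dim\ker(v+w)=2\fl n$. Then $v=-wr$, where $r=1$ if $n$ is even, and $r$ changes the sign of one coordinate if $n$ is odd. For $j<k$, the roots $\varepsilon_j-\varepsilon_k$ and $-\varepsilon_j-\varepsilon_k$ are made positive by $w$. Moreover $r$ sends one of the two roots $\varepsilon_j\pm\varepsilon_k$ to one of these. So $\ell(v)\ge\binom n2=\ell(w)$. As $v\neq w$, we have $v\not\le w$. Thus $\Delta_S\le2\fl n-1$, and the same holds for $S=\{n-1\}$.

\subsubsection*{Type $D_n$, lower bounds}
Consider a group of $p\ge2$ coordinates of which exactly one is nonzero. The attached element changes the signs of $\varepsilon_1$ and $\varepsilon_p$. It lies above $s_2s_4\cdots$, taken over indices at most $p-2$. So the group contributes at least $1+\fl p$. As in type $B_n$, this gives $b+\fl n$ when $2b\le n$.

When $2b>n$, we use the following statement. If $n$ is odd, we first discard one coordinate, in such a way that the remaining absolute values are not all equal unless they were so before.
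\begin{enumerate}
\item[$(*)$] Let $n$ be even, and let $\xi$ have at most $n/2$ zero coordinates. If the $|\xi_i|$ are not all equal, then $\Delta(D_n,\xi)=n$. If they are all equal, then $\Delta(D_n,\xi)\ge n-1$.
\end{enumerate}

To prove $(*)$, note that a pair of coordinates with different absolute values contributes $2$. If no absolute value occurs more than $n/2$ times, all coordinates can be so paired. Otherwise the most frequent absolute value is nonzero. Remove such pairs until at most one coordinate has a different absolute value. This leaves a group of even size $p$ whose set of nodes is $\{p-1,p\}$ or $\{1,p\}$, up to a diagram automorphism. The set is $\{p\}$ if all absolute values were equal.

The element $w_{\{p\}}$ sends $\varepsilon_i$ to $-\varepsilon_{p+1-i}$. It makes the orthogonal roots $\varepsilon_{2i-1}+\varepsilon_{2i}$ negative. Multiplying it by the reflections in these roots, we find that it lies above the permutation
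$$g=[\,p-1,\ p,\ p-3,\ p-2,\ \dots,\ 1,\ 2\,].$$
Moving $p$ to the right two places at a time shows that $g\ge[p-1,\dots,1,p]=-w_{\{p-1,p\}}$. Moving $1$ to the left in the same way shows that $g\ge[1,p,\dots,2]=-w_{\{1,p\}}$. So $-w_S\le w_S$ for these two sets $S$, and the group contributes $p$. Finally, $v=[1,p-1,\dots,2,p]$ lies below $g$, and $v+w_{\{p\}}$ has rank $1$. This proves $(*)$.

\subsection{Exceptional types}

We write $\xi\sim\xi'$ if the two vectors are conjugate under the Weyl group. Each conjugacy below follows by comparing norms, because the weight in question is the only dominant weight of its norm. The one exception is that $\varpi_3$ and $2\varpi_7$ have the same norm in $E_7$; the vector we give there is not twice a weight. Exponents denote repeated coordinates.

\subsubsection*{Types $G_2$ and $F_4$}
In $G_2$, the nilradical has at least five positive roots, and two of them are orthogonal. In $F_4$, use the subsystem $B_4$. The weights $\varpi_1,\varpi_2,\varpi_3$ and $\varpi_4\sim(\half,\half,\half,\half)$ each have at least two nonzero coordinates. So $\Delta_S$ equals the rank in both types, by Lemma \ref{lem:sub}.

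\subsubsection*{Type $E_8$}
Apply $(*)$ to the subsystem $D_8$ and to the weights $\varpi_2,\dots,\varpi_6$, together with $\varpi_1\sim(1^4,0^4)$ and $\varpi_7\sim(1^6,0^2)$. This gives $\Delta_S=8$ for $S\ne\{8\}$. Since $\varpi_8\sim(\half,\dots,\half)$, we have $\Delta_{\{8\}}\ge7$. Equality holds because $-w_{\{8\}}$ has length $63$, while $w_{\{8\}}$ has length $57$.

\subsubsection*{Type $E_7$}
Use the subsystem $D_6\times A_1$, and write $(x_1,\dots,x_6;t)$ for the vector $\sum x_i\varepsilon_i+t(\varepsilon_8-\varepsilon_7)$. We have
\begin{align*}
\varpi_2&\sim(1^3,0^3;\half), & \varpi_3&\sim(1^4,0^2;1), & \varpi_4&=(0^2,1^4;2),\\
\varpi_5&=(0^3,1^3;\tfrac32), & \varpi_6&\sim(\tfrac32,(\half)^5;\half), & \varpi_1+\varpi_7&\sim(1^5,0;\half).
\end{align*}
By $(*)$, we get $\Delta_S=7$ unless $S=\{1\}$ or $\{7\}$.

Since $\varpi_1\sim(-\half,(\half)^5;\half)$, we have $\Delta_{\{1\}}\ge6$. The element $w=w_{\{1\}}$ is the reflection in the highest root $\varpi_1$, so $(w\varpi_7,\varpi_7)=\half$. Any $v\le w$ satisfies $(v\varpi_7,\varpi_7)\ge(w\varpi_7,\varpi_7)$. Hence $-w\not\le w$, and $\Delta_{\{1\}}=6$.

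The element $w=w_{\{7\}}$ has length $27$, while $-w$, the longest element of $E_6$, has length $36$. So $\Delta_{\{7\}}\le6$. A reduced word for $w$ is
$$7\,6\,5\,4\,2\,3\,1\,4\,3\,5\,4\,2\,6\,5\,4\,3\,1\,7\,6\,5\,4\,2\,3\,4\,5\,6\,7.$$
Its subword $6\,5\,4\,3\,1\,4\,3\,5\,4\,6\,5\,4\,3\,6\,4$ is a reduced word for the longest element $v$ of the subsystem $A_5$ on the nodes $1,3,4,5,6$. The longest element of $E_6$ is the product of $v$ and the reflection in the highest root of $E_6$. So $v+w$ has rank $1$, and $\Delta_{\{7\}}=6$.

\subsubsection*{Type $E_6$}
By \cite[Theorems 3.4 and 4.2]{Sp}, the $(-1)$-eigenspace of an element of the Weyl group has dimension at most $4$, with equality exactly for the conjugates of $w_0$. Thus $\Delta_S\le4$.

Use the subsystem $D_5$ on the nodes $2,\dots,6$. Its span contains the vectors $(1^2,0^3)\sim\varpi_2$ and $(1^4,0)\sim\varpi_1+\varpi_6$. The weights $\varpi_4,\varpi_5,\varpi_6$ project to $(0^2,1^3)$, $(0^3,1^2)$ and $(0^4,1)$. Together with the diagram automorphism, this gives $\Delta_S=4$ unless $S=\{1\}$ or $\{6\}$, and $\Delta_S\ge3$ in those two cases.

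It remains to show that $\Delta_{\{1\}}\le3$. We have a reduced factorisation
$$w=w_{\{1\}}=w'w'',\qquad w'=s_6s_5s_4s_3s_2s_4s_5s_6,\quad w''=s_1s_3s_4s_5s_2s_4s_3s_1.$$
Each factor is the element $w_{\{1\}}$ of a subsystem of type $D_5$, so $\Delta(w')=\Delta(w'')=3$. Let $v\le w$, and write $v=v'v''$ with $v'\le w'$ and $v''\le w''$. As $v'$ fixes $\varpi_1$ and $v''$ fixes $\varpi_6$, we have $(v\varpi_6,\varpi_1)=(\varpi_6,\varpi_1)=\frac23$. Put $g=w^{-1}v$, and put $\mu=\varpi_6$ and $\mu'=-w^{-1}\varpi_1$. Then $\mu$ and $\mu'$ lie in the orbit $\Omega$ of $\varpi_6$, and
$$(g\mu,\mu')=(\mu,\mu')=-\tfrac23.$$

Suppose that $\dim\ker(v+w)=4$, so that $g$ is conjugate to $w_0$. The plane fixed by $w_0$ contains the elements $\varpi_1-\varpi_6$ and $\varpi_5-\varpi_3$ of $\Omega$, and also the negative of their sum, which lies in $\Omega$. So the plane fixed by $g$ contains $\lambda_1,\lambda_2,\lambda_3\in\Omega$ with sum zero, and
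$$g\mu=-\mu+\sum_i(\mu,\lambda_i)\lambda_i.$$
It follows that $\sum_i(\mu,\lambda_i)(\mu',\lambda_i)=-\frac43$.

Distinct elements of $\Omega$ have inner product $\frac13$ or $-\frac23$. If neither $\mu$ nor $\mu'$ were among the $\lambda_i$, each would pair with them to give a permutation of $(\frac13,\frac13,-\frac23)$. The sum would then be at least $-\frac13$. So $g$ fixes $\mu$ or $\mu'$.

In the first case $v'\varpi_6=w'\varpi_6$. This forces $v'=w'$, since $w'$ is the shortest element with this effect on $\varpi_6$. In the second case $v''^{-1}\varpi_1=w''^{-1}\varpi_1$, which likewise forces $v''=w''$. Either way $\dim\ker(v+w)\le3$, a contradiction. This completes the proof of Theorem \ref{thm:flag}. \qed

\section{A question}

The bound in Theorem \ref{thm:range} is exact, but it is a maximum over subsets. A simple formula should not be expected in that generality. To see this, take a graph, and let $M$ have sufficiently general integer entries on its edges and zeros elsewhere. An independent set indexes a zero submatrix. Conversely, a maximal matching on a vertex set $W$ indexes a nonsingular submatrix of $M_W$, and the unmatched vertices are independent. Hence $\Delta(M)$ is the independence number of the graph.

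For quantum Schubert cells of finite type the matrix $M$ is far from general. We have evaluated the bound for the elements $w_S$, but we have not found a closed formula for arbitrary $w$.

\begin{ques}
Can $\Delta(w)$ be computed in polynomial time for permutations $w\in S_n$?
\end{ques}

\end{document}
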